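\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}

\begin{document}

\title{A Dichotomy for Dualization in Lattices\\ Given by Their Irreducibles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Testing duality of two antichains in a lattice given by its irreducible elements is coNP-complete in general and quasi-polynomial for distributive lattices. We locate the boundary between these two behaviors in Huhn's hierarchy of weak distributive laws. For lattices that are $c$-distributive and dually $d$-distributive, where $1\le c,d\le\infty$, the problem is quasi-polynomial if $\min(c,d)\le 2$ or if both numbers are finite, and it is coNP-complete in every other case. In particular, every finitely generated variety of lattices admits output quasi-polynomial dualization. We also allow $c$ and $d$ to grow with the input, by means of a frequency lemma valid in all finite lattices. Under the Exponential Time Hypothesis the resulting exponent is optimal up to polylogarithmic factors. Finally, the problem is shown to be coNP-complete for semidistributive lattices.
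\end{abstract}

\section{Introduction}

To dualize a monotone Boolean function on a finite lattice is to compute its maximal 0 values from its minimal 1 values. Babin and Kuznetsov~\cite{bk} studied this problem for lattices given by their join- and meet-irreducible elements, that is, by a formal context. They proved that it has no output polynomial algorithm unless P = NP, gave a subexponential algorithm for distributive lattices, and asked what happens in other classes of lattices. Elbassioni~\cite{el22} later made the distributive case quasi-polynomial.

In this paper we determine how much distributivity is needed. A finite lattice is $c$-distributive if a join-irreducible element that lies below a join always lies below the join of at most $c$ of its terms. The least such $c$ is the Carath\'eodory number of the lattice, and it equals $1$ for nontrivial distributive lattices. Let $d$ be the Carath\'eodory number of the order dual and let $N$ be the size of the instance. We show that duality can be tested in time $N^{O(\log N)}$ if one of the two numbers is at most $2$, however large the other may be. With $3$ in place of $2$ the problem is coNP-complete. If both numbers are bounded, it is quasi-polynomial again. These three statements classify all the classes of the hierarchy (Theorem~\ref{main}).

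The last statement holds even when $c$ and $d$ are polylogarithmic in $N$. It therefore applies to lattices in any finitely generated variety, to arbitrary sublattices of products of lattices of polynomial size, and to modular lattices. The main tool is a proof that a dual pair in \emph{any} finite lattice has an irreducible element of frequency $1/\mathrm{polylog}\,N$.

Section~2 contains the definitions and the formal statement of the results. Lower bounds are proved in Section~3. Section~4 treats 2-distributive lattices, Section~5 fixed Carath\'eodory numbers, and Section~6 growing ones.

\subsection{Related work}

For Boolean lattices, Fredman and Khachiyan~\cite{fk} tested duality in time $N^{o(\log N)}$. Elbassioni, Gajjala and Ray~\cite{egr} recently reached $N^{O(\sqrt{\log N/\log\log N})}$, which matches the conditional lower bound of Kobayashi, Kurita and Wasa~\cite{kkw}. The bound $N^{o(\log N)}$ is known for distributive lattices~\cite{el22}, and we do not improve the bounds for these two classes. Direct products of lattices of bounded width are treated in~\cite{el09}.

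Defrain and Nourine~\cite{dn} proved hardness for lattices given by implications with premises of size two. Nourine and Vilmin~\cite{nv} used bounded and logarithmic Carath\'eodory numbers to enumerate maximal closed sets that avoid given pairs of elements. In~\cite{bk} several cases of duality are reduced to the recognition of implication bases. Babin~\cite{ba} has since shown the latter problem to be coNP-complete, so those reductions are unlikely to yield fast algorithms.

Several of our techniques have Boolean ancestors. Frequent elements and random witnesses come from~\cite{fk}, and were carried over to distributive lattices in~\cite{bk}, where the frequency bound depends on the underlying poset. Section~4 adapts the majority set and private edge argument of Boros and Makino~\cite{bm}. Short certificates of non-duality appear in~\cite{egm}, and sampling from an optimal mixed strategy, used in Section~5, appears in~\cite{ly}. Our semidistributive lattices come from the factorization systems of Reading, Speyer and Thomas~\cite{rst}.

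\section{Preliminaries}

All lattices are finite, and $\log$ is to base $2$. A lattice $\cL$ is given by the formal context $(J,M,\le)$, where $J$ and $M$ are its sets of join- and meet-irreducible elements. Any other context of $\cL$ can be reduced to this one in polynomial time~\cite{gw}. Elements of $\cL$ are represented as concepts, so $\le$, $\wedge$ and $\vee$ are computable in polynomial time.

We say that $x$ \emph{escapes} $b$ if $x\nleq b$, and that $x$ \emph{excludes} $a$ if $a\nleq x$. A join escapes $b$ iff one of its terms does, and a meet excludes $a$ iff one of its terms does. As in~\cite{bk}, we consider antichains $\cA,\cB\subseteq\cL$ such that
\[
a\nleq b\quad\text{for all } a\in\cA,\ b\in\cB. \tag{$*$}
\]
By $(*)$, for all $a\in\cA$ and $b\in\cB$ some $j\in J$ below $a$ escapes $b$, and some $m\in M$ above $b$ excludes $a$.

\begin{defn}
A \emph{witness} is an element of $\cL$ that excludes every member of $\cA$ and escapes every member of $\cB$. The antichains are \emph{dual} if there is no witness.
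\end{defn}

\noindent{\bf Problem:} Duality
\newline\emph{INPUT:} The context of $\cL$ and antichains $\cA,\cB\subseteq\cL$ satisfying $(*)$.
\newline\emph{QUESTION:} Are $\cA$ and $\cB$ dual?
\medskip

The problem is in coNP. In \emph{dualization} only $\cA$ is given and the dual antichain $\cB$ must be listed. We put $N=|J|+|M|+|\cA|+|\cB|+4$ and
\[
\cA_v=\{a\in\cA\mid a\le v\},\qquad \cB_u=\{b\in\cB\mid b\ge u\}.
\]
Reversing the order and exchanging $\cA$ with $\cB$ preserves the set of witnesses.

\begin{defn}[Huhn~\cite{huhn}]
A lattice is \emph{$c$-distributive} if it satisfies the identity
\[
x\wedge\bigvee_{i=0}^{c}y_i=\bigvee_{i=0}^{c}\Bigl(x\wedge\bigvee_{l\ne i}y_l\Bigr).
\]
Every lattice is $\infty$-distributive. By $\cD(c,d)$ we denote the class of $c$-distributive lattices whose order duals are $d$-distributive.
\end{defn}

Being defined by identities, $\cD(c,d)$ is closed under sublattices, homomorphic images and finite products. The next lemma is known, see~\cite{lib}.

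\begin{lem}\label{car}
If $\cL$ is $c$-distributive, $j\in J$ and $j\le\bigvee S$ for some $S\subseteq\cL$, then $j\le\bigvee S'$ for some $S'\subseteq S$ with $|S'|\le c$. Conversely, if this holds for all $j\in J$ and $S\subseteq J$, then $\cL$ is $c$-distributive.
\end{lem}
\begin{proof}
If $|S|>c$, split $S$ into $c+1$ nonempty parts with joins $y_0,\dots,y_c$. The identity with $x=j$ shows that $j$ equals one of the terms on the right, so one part can be dropped. Repeat until $|S|\le c$. Conversely, any $j\in J$ below the left side of the identity is below the join of at most $c$ of the $y_i$, and hence below the right side.
\end{proof}

An irredundant join or meet of $c+1$ elements produces a chain of length $c+1$ and $2^{c+1}$ distinct elements. Hence \emph{a lattice of height at most $c$, or with fewer than $2^{c+1}$ elements, belongs to $\cD(c,c)$}.

The following standard argument lets us work with the decision problem only.

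\begin{lem}\label{gen}
If Duality over $\cD(c,d)$ is decidable in nondecreasing time $T(N)$, then dualization over $\cD(c,d)$ takes time $N^{O(1)}T(N)$, where $N$ includes the output. If Duality over a class is coNP-hard, then dualization over it is not output polynomial unless P = NP.
\end{lem}
\begin{proof}
An interval $[u,1]$ belongs to $\cD(c,d)$, and its irreducibles are among the elements $u\vee j$ and $m\ge u$. The witnesses in it are those of the instance formed by $\cB_u$ and the minimal elements of $\{a\vee u\mid a\in\cA\}$. If $[u,1]$ contains a witness and $u$ is not one, then $[u\vee j,1]$ contains a witness for some $j\in J$ with $j\nleq u$. So polynomially many tests find a witness. Start with $\cB=\emptyset$. While there is a witness, raise it greedily to a maximal element excluding all of $\cA$ and add the result to $\cB$. This lists the dual antichain.

For the second claim, run an output polynomial algorithm on $\cA$ for the time it would need to output $\cB$, and compare its output with $\cB$.
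\end{proof}

We can now state the results. The numbers $c$ and $d$ are either fixed or supplied with the input, and all constants in $O(\cdot)$ are absolute.

\begin{thm}\label{main}
Let $c,d\in\{1,2,\dots,\infty\}$.
\begin{itemize}
\item[(a)] If $\min(c,d)\le2$, then Duality over $\cD(c,d)$ is decidable in time $N^{O(\log N)}$.
\item[(b)] If $c$ and $d$ are finite, then it is decidable in time $N^{O(t)}$, where $t$ is the smaller of
\[
2^{\max(c,d)}\log^2N\log\log N
\]
and
\[
\max(c,d)\log^2N+\min(c,d)\log^3N\log\log N.
\]
\item[(c)] In all other cases it is coNP-complete.
\end{itemize}
\end{thm}

Part (c) is Theorem~\ref{three}, part (a) is Theorem~\ref{two}, and part (b) consists of Theorems~\ref{fixed} and~\ref{growing}, each combined with order reversal where necessary.

\section{Intractable cases}

We use the Exponential Time Hypothesis (ETH) in the form given by the sparsification lemma~\cite{ipz}: for some $\delta_0>0$, no algorithm decides satisfiability of 3-CNFs with $q$ clauses in time $O(2^{\delta_0q})$. Throughout the section, $F$ is a CNF with variables $\xi_1,\dots,\xi_p$, all of which occur, and nonempty clauses $C_1,\dots,C_q$, where $q\ge2$.

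\begin{thm}\label{three}
Duality over $\cD(3,\infty)$ is coNP-complete. Under ETH, Duality over $\cD(3,d)$, with $d$ part of the input, cannot be decided in time $2^{o(d)+(\log N)^{O(1)}}$.
\end{thm}
\begin{proof}
Let $E$ consist of the $2p$ literals and one symbol for each clause. Take as generators the sets $\{\ell,C_k\}$, where the literal $\ell$ occurs in $C_k$, and the sets $\{\xi_i,\neg\xi_i,C_k\}$ for all $i,k$. Let $\cL$ be the lattice of all unions of generators. It is the concept lattice of the context whose objects are the generators, whose attributes are the elements of $E$, and whose incidence is non-membership. Joins are unions and every join-irreducible has at most three elements, so $\cL$ is 3-distributive by Lemma~\ref{car}.

Let $\cA$ consist of the sets $\{\xi_i,\neg\xi_i,C_1,\dots,C_q\}$ and $\cB$ of the sets $E\setminus\{C_k\}$. These are antichains of $\cL$ satisfying $(*)$. A witness is a member of $\cL$ that contains all clauses and no complementary literals. It must be a union of two-element generators, so it supplies a consistent choice of a literal in every clause. Conversely, such a choice gives a witness. Thus the antichains are dual iff $F$ is unsatisfiable.

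The height of $\cL$ is at most $2p+q$. For a 3-CNF we therefore have $\cL\in\cD(3,7q)$ and $N=O(q^2)$, which proves the second claim.
\end{proof}

Semidistributivity is a different weakening of the distributive law. It requires that $u\vee v=u\vee w$ imply $u\vee v=u\vee(v\wedge w)$, and dually. It does not make the problem easier.

\begin{thm}\label{sd}
Duality over semidistributive lattices is coNP-complete.
\end{thm}
\begin{proof}
Let $V$ consist of the literals, the pairs $(\ell,k)$ with $\ell$ occurring in $C_k$, and symbols $z_{i,k}$ for $i\le p$, $k\le q$. Draw a loop at every vertex, and the arrows
\begin{align*}
&z_{i,k}\to z_{i',k'}\quad(i\le i',\ k\ge k'), && z_{i,k}\to\xi_i,\quad z_{i,k}\to\neg\xi_i,\\
&(\ell,k)\to z_{i,k}\quad(\text{all } i), && (\ell,k)\to\ell.
\end{align*}
Apart from the loops this digraph is acyclic. Let $\cL$ be the concept lattice of $(V,V,\nrightarrow)$. Its elements $x=(S_x,T_x)$ are the maximal pairs of sets with no arrow from $S_x$ to $T_x$. The loops make $S_x$ and $T_x$ disjoint.

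\emph{Semidistributivity.} We argue as in~\cite{rst}. For each arrow $s\to t$ there is a vertex $r$ with $\Out(r)\subseteq\Out(s)$ and $\In(r)\subseteq\In(t)$. Indeed, take $r=z_{i,k'}$ for $z_{i,k}\to z_{i',k'}$, take $r=t$ if $t$ is a literal, and take $r=s$ otherwise. If $x\nleq y$, there is an arrow from $S_x$ to $T_y$, and the corresponding $r$ lies in $S_x\cap T_y$.

If $x$ covers $y$, this intersection is a single vertex. For if $s$ belongs to it, then $S_y\cup\{s\}$ generates $x$, so $T_x=T_y\setminus\Out(s)$ and $s$ has an arrow to every vertex of $S_x\cap T_y$. Two distinct vertices would thus form a cycle.

Now suppose $u\vee v=u\vee w=x$ and $u\vee(v\wedge w)\le y$ for a lower cover $y$ of $x$. Then $v,w\nleq y$, so the single vertex of $S_x\cap T_y$ lies in $S_v\cap S_w=S_{v\wedge w}\subseteq S_y$, a contradiction. Reversing the arrows gives the dual law.

\emph{The reduction.} Let $\cA$ consist of the object concepts of the vertices $z_{i,q}$, and $\cB$ of the attribute concepts of the vertices $z_{p,k}$. The sets $\Out(z_{i,q})$ are pairwise incomparable, and so are the sets $\In(z_{p,k})$, so these are antichains. The arrows $z_{i,q}\to z_{p,k}$ give $(*)$. A concept $(S,T)$ is a witness iff $T$ meets every $\Out(z_{i,q})$ and $S$ meets every $\In(z_{p,k})$.

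Given a satisfying assignment, put the pairs $(\ell,k)$ with $\ell$ true into $S$ and the false literals into $T$. Any concept extending this pair is a witness.

Conversely, let $(S,T)$ be a witness. Suppose that $S$ contains some $z_{i,k}$, and take $k$ largest. Then $T$ contains a vertex of $\Out(z_{i,q})\setminus\Out(z_{i,k})$, which has the form $z_{i',k'}$ with $k'>k$. In turn $S$ contains a vertex of $\In(z_{p,k'})$. By the choice of $k$ this is a pair $(\ell,k')$, and it has an arrow to $z_{i',k'}\in T$, a contradiction.

So $S$ contains no $z$-vertex, and it contains a pair $(\ell,k)$ for each $k$. Hence $T$ contains no $z$-vertex either, and it contains a literal of each variable. No literal used in $S$ belongs to $T$, so these literals are consistent and satisfy $F$.
\end{proof}

The next theorem limits what can be achieved when both Carath\'eodory numbers are fixed. Together with~\cite{egr}, it shows that under ETH Duality over $\cD(8,8)$ has no polynomial reduction to the Boolean case.

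\begin{thm}\label{eth}
Under ETH there is $\delta>0$ such that for no fixed $c\ge8$ can Duality over $\cD(c,c)$ be decided in time $O(N^{\delta c\log N/\log\log N})$.
\end{thm}
\begin{proof}
Let $F$ be a 3-CNF with $q$ large. Put $h=\lfloor(c-6)/2\rfloor\ge c/9$, $k=\lceil\sqrt{q/(h\log q)}\,\rceil$ and $K=hk$. Split the clauses into $K$ groups of size at most $\lceil q/K\rceil$, and split the indices $1,\dots,K$ into $k$ \emph{blocks} of size $h$. Let $D_i$ be the set of assignments to the variables of group $i$ that satisfy this group. For each two-element set $e=\{i,i'\}$ of indices, call a pair in $D_i\times D_{i'}$ \emph{allowed} if its members agree on common variables. We may assume that every $e$ has an allowed pair, since otherwise $F$ is unsatisfiable.

Make $D_i\cup\{0,1\}$ a lattice of height two with atoms $D_i$. Consider tuples with a coordinate $y_i$ in this lattice for each $i$, a bit $\beta_e$ for each $e$, and a bit $z_{e,I}$ for each $e$ and each block $I$. Let $\cL$ consist of the tuples that obey three rules:
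\begin{itemize}
\item[(R1)] if $e=\{i,i'\}$ and $(y_i,y_{i'})$ lies below no allowed pair, then $\beta_e=1$;
\item[(R2)] $z_{e,I}\le\beta_e$;
\item[(R3)] if $\beta_e=1$ and $y_i\ne0$ for all $i\in I$, then $z_{e,I}=1$.
\end{itemize}
Meets in $\cL$ are coordinatewise. A join is obtained from the coordinatewise join by enforcing (R1) and then (R3). Hence, for fixed $e$ and $I$, the projection to $\beta_e$, $z_{e,I}$ and the $y_i$ with $i\in e\cup I$ is a lattice homomorphism. Its image has height at most $2h+6\le c$. These projections separate points, so $\cL\in\cD(c,c)$.

Every element of $\cL$ is a join of least tuples with one prescribed coordinate. It is also a meet of tuples of the following three kinds, where all unmentioned coordinates are $1$:
\begin{itemize}
\item one $y_i$ is prescribed;
\item for one $e=\{i,i'\}$, the pair $(y_i,y_{i'})$ is allowed, $\beta_e=0$, and $z_{e,I}=0$ for all $I$;
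\item $z_{e,I}=0$ and $y_i=0$ for one triple $e,I,i$ with $i\in I$.
\end{itemize}
This gives a context of size polynomial in $K$ and $\max_i|D_i|\le8^{\lceil q/K\rceil}$.

For each map $\varphi$ from blocks to two-element index sets, let $a_\varphi$ be the least tuple with $z_{\varphi(I),I}=1$ for all $I$. Its other $z$-bits and all its $y_i$ are $0$. For $i\in I$, let $b_i$ have $y_i=0$ and $z_{e,I}=0$ for all $e$, with all other coordinates $1$. These tuples form antichains $\cA$ and $\cB$ satisfying $(*)$.

Suppose a tuple escapes all $b_i$ and has $\beta_e=1$ for some $e$. In each block $I$, either some bit $z_{e',I}$ is $1$, or all $y_i$ with $i\in I$ are nonzero and then $z_{e,I}=1$ by (R3). So the tuple lies above some $a_\varphi$. It follows that in a witness all bits are $0$ and all $y_i$ are nonzero. By (R1) the $y_i$ are pairwise compatible assignments, and $F$ is satisfiable. Conversely, a satisfying assignment gives a witness with all bits $0$.

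Since $|\cA|\le K^{2k}$, for large $q$ we have $\log N=O(\sqrt{q\log q/h})$ with an absolute constant, and the construction takes time $2^{o(q)}$. The running time in the statement would therefore decide $F$ in time $2^{O(\delta q)}$.
\end{proof}

\section{Dualization over 2-distributive lattices}

Call a witness \emph{minimal} if no smaller element is a witness. Every element strictly below a minimal witness lies below some member of $\cB$. For $p\in J$, $b\in\cB$ and $m\in M$ define
\[
v(p,b,m)=p\vee\bigvee\{q\in J\mid q\le b,\ (p\vee q)\wedge m\le b\}.
\]

\begin{lem}\label{bound}
Let $\cL$ be 2-distributive, let $x$ be a minimal witness, and let $m\in M$ with $x\nleq m$. Then there are $p\in J$ and $b\in\cB$ such that $v(p,b,m)$ lies above $x$ and excludes every member of $\cA_m$.
\end{lem}
\begin{proof}
Choose a lower cover $y$ of $x$ with $x\wedge m\le y$. Then $y\le b$ for some $b\in\cB$, and $x=y\vee p$ for some $p\in J$. Let $S$ be the set of elements $q$ in the definition of $v=v(p,b,m)$. Each $q\in J$ below $y$ belongs to $S$, because $(p\vee q)\wedge m\le x\wedge m\le b$. Hence $x\le v$.

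Let $j\in J$ lie below $v\wedge m$. By Lemma~\ref{car}, $j$ lies below the join of at most two members of $S\cup\{p\}$. If $p$ is not one of them, then $j\le b$. Otherwise $j\le p\wedge m\le b$, or $j\le(p\vee q)\wedge m\le b$ for some $q\in S$. Thus $v\wedge m\le b$, and by $(*)$ no member of $\cA$ lies below both $v$ and $m$.
\end{proof}

\begin{thm}\label{two}
Duality over $\cD(2,\infty)$ is decidable in time $N^{O(\log N)}$.
\end{thm}
\begin{proof}
We search a tree whose nodes are labeled by elements $v$, starting with $v=1$. At a node $v$, call $m\in M$ \emph{large} if at least half of $\cA_v$ lies below $m$. Test whether $v$, or the meet of all large elements, is a witness. If $\cA_v\ne\emptyset$, the children of $v$ are those elements $v'$ of the form $v\wedge m$ or $v\wedge v(p,b,m)$ for which $|\cA_{v'}|\le|\cA_v|/2$. The tree has depth at most $1+\log N$ and degree at most $N+N^3$.

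Let $x$ be a minimal witness and consider a node $v\ge x$. If $\cA_v=\emptyset$, then $v$ is a witness. Otherwise there are three cases. If some $m\ge x$ is not large, then $v\wedge m$ is a child above $x$. If some large $m$ is not above $x$, Lemma~\ref{bound} gives a child above $x$. In the remaining case the large elements are exactly those above $x$, and their meet is $x$. So the search finds a witness whenever one exists.
\end{proof}

\section{Dualization for fixed Carath\'eodory numbers}

In this section $\cL\in\cD(h,h)$ and $k=\lceil2^h\ln N\rceil$. We show that non-duality has a certificate consisting of few elements of the input. The first kind of certificate proves that a witness exists without exhibiting one.

\begin{defn}
Elements $a_1,\dots,a_k\in\cA$ and $b_1,\dots,b_k\in\cB$ form a \emph{sparse pair} if each $j\in J$ below some $a_i$ escapes at most $h$ of the $b_l$, and each $m\in M$ above some $b_l$ excludes at most $h$ of the $a_i$.
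\end{defn}

\begin{lem}\label{sparse}
If there is a sparse pair, then there is a witness.
\end{lem}
\begin{proof}
Take independent fair bits $\sigma_{il}$ for $i,l\le k$, and put
\[
e_i=a_i\wedge\bigwedge\{b_l\mid\sigma_{il}=0\},\qquad x=e_1\vee\dots\vee e_k.
\]
Fix $b\in\cB$. For each $i$ choose $j_i\in J$ below $a_i$ that escapes $b$. If $\sigma_{il}=1$ for all $l$ such that $j_i$ escapes $b_l$, then $j_i\le e_i$ and $x$ escapes $b$. These $k$ events are independent and have probability at least $2^{-h}$ each. So $\Pr(x\le b)\le(1-2^{-h})^k\le1/N$.

Fix $a\in\cA$. For each $l$ choose $m_l\in M$ above $b_l$ that excludes $a$. Suppose $\sigma_{il}=0$ for all $i$ such that $m_l$ excludes $a_i$. Then each $e_i$ satisfies $e_i\le a_i\le m_l$ or $e_i\le b_l\le m_l$, so $x\le m_l$ and $x$ excludes $a$. As before, $\Pr(a\le x)\le1/N$. Since $|\cA|+|\cB|<N$, the element $x$ is a witness with positive probability.
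\end{proof}

For $P\subseteq\cB$ and $Q\subseteq\cA$ define
\begin{align*}
v_P&=\bigvee\{j\in J\mid j\text{ escapes at most one member of }P\},\\
u_Q&=\bigwedge\{m\in M\mid m\text{ excludes at most one member of }Q\}.
\end{align*}
By Lemma~\ref{car}, each $j\in J$ below $v_P$ escapes at most $h$ members of $P$, and dually for $u_Q$. Consequently,
\begin{equation}\label{cross}
|Q\cap\cA_{v_P}|\ge k\ \text{ and }\ |P\cap\cB_{u_Q}|\ge k\quad\Longrightarrow\quad\text{there is a sparse pair.}
\end{equation}
Put $r=2k$ and $\Lambda=r\ln N$. We need an elementary fact about hitting sets.

\begin{lem}\label{hit}
Suppose that a family of fewer than $N$ nonempty subsets of a set $Y$ has no $r$ pairwise disjoint members. Then some $Y'\subseteq Y$ with $|Y'|\le3\sqrt{\Lambda|Y|}$ meets all of them.
\end{lem}
\begin{proof}
We may assume $Y\ne\emptyset$. Let $\tau=\sqrt{|Y|\ln N/r}$. A maximal disjoint subfamily of members of size at most $\tau$ covers at most $r\tau$ points, and these points meet every member of size at most $\tau$. A larger member is missed by $\lceil(|Y|/\tau)\ln N\rceil$ independent random points with probability at most $1/N$, so some such sample meets all larger members. In total we use at most $2\sqrt{\Lambda|Y|}+1$ points.
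\end{proof}

\begin{lem}\label{short}
Suppose that there is a witness but no sparse pair. Then there is a witness of one of the forms
\[
u_{Q_1}\vee\dots\vee u_{Q_t}\vee\bigvee X,\qquad v_{P_1}\wedge\dots\wedge v_{P_t}\wedge\bigwedge Y,
\]
where $t=O(\log N\log\log N)$, the sets $Q_i\subseteq\cA$ and $P_i\subseteq\cB$ have $r$ elements each, and $X\subseteq J$, $Y\subseteq M$ have at most $18\Lambda$ elements.
\end{lem}
\begin{proof}
We maintain elements $u,v$ and sets $X\subseteq J$, $Y\subseteq M$ such that
\begin{itemize}
\item[(I1)] $u\vee\bigvee X\le v\wedge\bigwedge Y$;
\item[(I2)] each $b\in\cB_u$ is escaped by a member of $X$, and each $a\in\cA_v$ is excluded by a member of $Y$.
\end{itemize}
Under these conditions both sides of (I1) are witnesses. Initially $u=0$, $v=1$, and $X$, $Y$ consist of the irreducibles below and above a fixed witness.

Call an $r$-set $P\subseteq\cB_u$ \emph{admissible} if each member of $X$ escapes at most one member of $P$. Then $u\vee\bigvee X\le v_P$, so replacing $v$ by $v\wedge v_P$ preserves (I1) and (I2). Dually, an $r$-set $Q\subseteq\cA_v$ is admissible if each member of $Y$ excludes at most one member of $Q$, and then $u$ may be replaced by $u\vee u_Q$.

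We claim that after at most $\lceil4\ln N\rceil$ such replacements there is no admissible $P$ or there is no admissible $Q$. Assume that at present both exist. Let $\alpha(P,Q)$ be the fraction of $Q$ excluded by $v_P$, and let $\beta(P,Q)$ be the fraction of $P$ escaped by $u_Q$. By~\eqref{cross}, $\alpha+\beta>1/2$ for all $P$ and $Q$. By the minimax theorem, one of the following holds:
\begin{itemize}
\item some distribution on admissible sets $P$ has $\mathrm{E}\,\alpha(P,Q)\ge1/4$ for every admissible $Q$;
\item some distribution on admissible sets $Q$ has $\mathrm{E}\,\alpha(P,Q)<1/4$, and hence $\mathrm{E}\,\beta(P,Q)\ge1/4$, for every admissible $P$.
\end{itemize}
The two cases are symmetric, so consider the first. Let $\cA^*$ consist of the members of $\cA_v$ that $v_P$ excludes with probability at least $1/4$. Every admissible $Q$ meets $\cA^*$. Among $\lceil4\ln N\rceil$ independent samples $P$, the probability that no $v_P$ excludes a given member of $\cA^*$ is at most $1/N$. So we can choose the samples so that every member of $\cA^*$ is excluded. After the corresponding replacements of $v$, the set $\cA_v$ is disjoint from $\cA^*$ and contains no admissible $Q$. This proves the claim.

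When there is no admissible $Q$, the nonempty sets $\{m\in Y\mid a\nleq m\}$, indexed by $a\in\cA_v$, satisfy the hypothesis of Lemma~\ref{hit}. We replace $Y$ by the subset $Y'$ from that lemma. This preserves (I1) and (I2), and
\[
\frac{|Y'|}{9\Lambda}\le\sqrt{\frac{|Y|}{9\Lambda}}.
\]
When there is no admissible $P$, we shrink $X$ in the same way. After $O(\log\log N)$ such rounds, one of $X$ and $Y$ has at most $18\Lambda$ elements. The corresponding side of (I1) is the required witness.
\end{proof}

\begin{thm}\label{fixed}
Duality over $\cD(h,h)$ is decidable in time $N^{O(2^h\log^2N\log\log N)}$.
\end{thm}
\begin{proof}
Search exhaustively for a sparse pair and for a witness of the forms in Lemma~\ref{short}. Each candidate is described by $O(2^h\log^2N\log\log N)$ members of $J\cup M\cup\cA\cup\cB$ and is checked in time polynomial in $N$ and the length of its description. By Lemmas~\ref{sparse} and~\ref{short}, the search succeeds iff the antichains are not dual.
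\end{proof}

\section{Dualization for growing Carath\'eodory numbers}

The factor $2^h$ makes Theorem~\ref{fixed} too weak when $h$ is logarithmic. We remove it with a frequency lemma that needs no assumption on the lattice. Put
\[
R=\lceil\log N\rceil+1,\qquad \varepsilon=\frac1{48R^2(1+\lceil\log R\rceil)}.
\]

\begin{lem}\label{freq}
Let $\cL$ be any finite lattice, let $u\le v$, and let $\cA_v$ and $\cB_u$ be nonempty. Suppose that
\begin{itemize}
\item each $j\in J$ below $v$ escapes at most $|\cB_u|/R$ members of $\cB_u$, and
\item each $m\in M$ above $u$ excludes at most $\varepsilon|\cA_v|$ members of $\cA_v$.
\end{itemize}
Then $[u,v]$ contains a witness.
\end{lem}
\begin{proof}
We build the witness as a join of pieces of random members of $\cA_v$. Each piece must make progress on $\cB$ while escaping only a small part of a fixed reference subset of $\cB$. An extremal choice of this subset lets us meet both demands.

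\emph{The reference set.} A \emph{$g$-piece} of $a$ is a join of at most $g$ join-irreducibles below $a$. Consider triples $(\cC,w,g)$ with $\emptyset\ne\cC\subseteq\cA_v$, $w\in[u,v]$, $\cB_w\ne\emptyset$ and $g$ a positive integer. Call such a triple \emph{valid} if every $g$-piece of every $a\in\cC$ escapes at most $|\cB_w|/R$ members of $\cB_w$. The triple $(\cA_v,u,1)$ is valid. By $(*)$, each $a$ has a $|\cB_w|$-piece that escapes all of $\cB_w$, so $g<|\cB_w|$ in a valid triple. Fix a valid triple that maximizes
\[
|\cC|^R\,\frac{g}{|\cB_w|}.
\]
Comparison with $(\cA_v,u,1)$ gives $|\cC|^R\ge|\cA_v|^R/N$, so $|\cC|\ge|\cA_v|/2$.

\emph{The random process.} Let $w_0=w$. Suppose that $w_t\in[w,v]$ has been defined and
\begin{equation}\label{decay}
0<|\cB_{w_t}|\le2^{-t/(2R)}|\cB_w|.
\end{equation}
This forces $t\le2R(R-1)$. Let $\cC_t$ consist of those $a\in\cC$ that have a $2g$-piece escaping more than $|\cB_{w_t}|/R$ members of $\cB_{w_t}$. If $\cC_t\ne\cC$, the triple $(\cC\setminus\cC_t,w_t,2g)$ is valid. So in all cases maximality gives
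\[
\Bigl(1-\frac{|\cC_t|}{|\cC|}\Bigr)^R\le\frac{|\cB_{w_t}|}{2|\cB_w|}\le2^{-1-t/(2R)}.
\]
Since $1-2^{-y}\ge y/2$ for $0\le y\le1$, we obtain
\begin{equation}\label{many}
|\cC_t|\ge\frac{2R+t}{4R^2}\,|\cC|\ge\frac{2R+t}{8R^2}\,|\cA_v|.
\end{equation}
Choose $a_t\in\cC_t$ uniformly at random. Splitting its $2g$-piece in two, we find a $g$-piece $e_t$ of $a_t$ that escapes more than $|\cB_{w_t}|/(2R)$ members of $\cB_{w_t}$. Put $w_{t+1}=w_t\vee e_t$. Then either~\eqref{decay} holds for $t+1$, or $\cB_{w_{t+1}}=\emptyset$ and we stop. The final element $x=w\vee\bigvee_te_t$ lies in $[u,v]$. It escapes all of $\cB$ and excludes all of $\cA\setminus\cA_v$.

\emph{Excluding $\cA_v$.} Fix $a\in\cA_v$. For each $b\in\cB_w$ choose $m_b\in M$ above $b$ that excludes $a$. Let $Z_t$ be the fraction of elements $b\in\cB_w$ with $e_t\nleq m_b$, and let $Z_t=0$ after the process stops. If $a\le x$, then $x\nleq m_b$ for every $b\in\cB_w$. As $w\le m_b$, this implies $\sum_tZ_t\ge1$.

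The relation $e_t\nleq m_b$ has two consequences. First, $e_t$ escapes $b$, so $Z_t\le1/R$ by validity. Second, $m_b$ excludes $a_t$. Since $m_b\ge u$, the second hypothesis and~\eqref{many} give
\[
\mathrm{E}(Z_t\mid a_0,\dots,a_{t-1})\le\frac{8\varepsilon R^2}{2R+t}.
\]
The sum of these bounds over $0\le t\le2R(R-1)$ is at most $8\varepsilon R^2\sum_{i=1}^R1/i\le1/6$. Apply the inequality $3^y\le1+2y\le e^{2y}$, valid on $[0,1]$, to $y=RZ_t$ and condition successively. This gives $\mathrm{E}\,3^{R\sum_tZ_t}\le e^{R/3}$, and Markov's inequality yields
\[
\Pr(a\le x)\le(e^{1/3}/3)^R<2^{-R}<1/N.
\]
So with positive probability $x$ excludes all of $\cA_v$.
\end{proof}

\subsection{Algorithm}

Let $\cL\in\cD(c,d)$ with $c$ and $d$ finite. Algorithm~\ref{alg} decides whether an interval $[u,v]$ contains a witness. Relative to this interval, $j\in J$ is \emph{frequent} if it escapes more than $|\cB_u|/(2cR)$ members of $\cB_u$, and $m\in M$ is \emph{frequent} if it excludes more than $\varepsilon|\cA_v|/(2d)$ members of $\cA_v$.

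\begin{algorithm}[ht]
\caption{HasWitness$(u,v)$}\label{alg}
\begin{algorithmic}[1]
\STATE {\bf if} $u\nleq v$ {\bf then return false}
\STATE {\bf if} $\cB_u=\emptyset$ {\bf then return} whether $u$ is a witness
\STATE {\bf if} $\cA_v=\emptyset$ {\bf then return} whether $v$ is a witness
\STATE {\bf if} HasWitness$(u\vee j,v)$ for some frequent $j\in J$ {\bf then return true}
\STATE {\bf if} HasWitness$(u,v\wedge m)$ for some frequent $m\in M$ {\bf then return true}
\STATE $u'\Leftarrow u\vee\bigwedge\{m\in M\mid m\text{ is not frequent}\}$
\STATE $v'\Leftarrow v\wedge\bigvee\{j\in J\mid j\text{ is not frequent}\}$
\STATE {\bf if} $u'\nleq v'$ {\bf then return false}
\STATE {\bf if} $|\cA_{v'}|<|\cA_v|/2$ or $|\cB_{u'}|<|\cB_u|/2$ {\bf then return} HasWitness$(u',v')$
\STATE {\bf return true}
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{growing}
Duality over $\cD(c,d)$ is decidable in time $N^{O(c\log^2N+d\log^3N\log\log N)}$.
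\end{thm}
\begin{proof}
We show that Algorithm~\ref{alg} is correct, and call it on $[0,1]$. If $\cB_u=\emptyset$, all elements of $[u,v]$ escape all of $\cB$, so the interval contains a witness iff $u$ is one. This justifies line~2, and line~3 is its dual.

Lines~4 and~5 detect every witness in $[u,v]$ that lies above a frequent $j$ or below a frequent $m$. Any other witness in $[u,v]$ is a join of infrequent elements of $J$ and a meet of infrequent elements of $M$, so it belongs to $[u',v']$. This justifies lines~8 and~9.

Suppose line~10 is reached. By Lemma~\ref{car}, each $j\in J$ below $v'$ lies below the join of at most $c$ infrequent elements. It therefore escapes at most $|\cB_u|/(2R)\le|\cB_{u'}|/R$ members of $\cB_u$. Dually, each $m\in M$ above $u'$ excludes at most $\varepsilon|\cA_v|/2\le\varepsilon|\cA_{v'}|$ members of $\cA_v$. By Lemma~\ref{freq}, the interval $[u',v']$ contains a witness.

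Each call does polynomial work and makes at most $N$ recursive calls. Each of these multiplies $|\cA_v|\,|\cB_u|$ by at most $1-\min(1/(2cR),\varepsilon/(2d))$. The depth of the recursion is thus $O((cR+d/\varepsilon)\log N)$, which gives the bound.
\end{proof}

\begin{cor}
Duality, and dualization with $N$ including the output, take time
\begin{itemize}
\item[(i)] $N^{O_K(\log^2N\log\log N)}$ for lattices in the variety generated by a fixed finite lattice $K$;
\item[(ii)] $N^{O(\log^4N\log\log N)}$ for sublattices of products of lattices with $N^{O(1)}$ elements each, and for modular lattices.
\end{itemize}
\end{cor}
\begin{proof}
By the remark after Lemma~\ref{car}, the lattices in (i) belong to $\cD(h,h)$ for a constant $h$, and the sublattices in (ii) belong to $\cD(h,h)$ for $h=O(\log N)$. In view of Theorem~\ref{main} and Lemma~\ref{gen}, it remains to place modular lattices in $\cD(h,h)$ for $h=\lfloor\log N\rfloor$.

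Let $\cL$ be modular and let $j\in J$ lie below $y_1\vee\dots\vee y_t$ but below no proper subjoin. For nonempty $S\subseteq\{1,\dots,t\}$ put $y=\bigvee_{i\in S}y_i$ and $w=\bigvee_{i\notin S}y_i$. By modularity $j\vee w=w\vee(y\wedge(j\vee w))$, and $j\vee w$ is join-irreducible in $[w,j\vee w]\cong[j\wedge w,j]$. Hence $j\le w\vee j_S$ for some $j_S\in J$ below $y$. Now $j_S\le\bigvee_{l\ne i}y_l$ holds iff $i\notin S$, so the elements $j_S$ are distinct and $2^t-1\le|J|$. Thus $t\le\log N$, and the same argument applies to the order dual.
\end{proof}

\section{Conclusion}

We have classified dualization over all classes $\cD(c,d)$ of lattices given by irreducibles. It is output quasi-polynomial when one Carath\'eodory number is at most two or both are bounded. In every other case, and also over semidistributive lattices, it is not output polynomial unless P = NP. Under ETH, the linear dependence of the exponent on the Carath\'eodory numbers cannot be avoided.

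Two questions are left open. For fixed $c=d\ge8$ we have not found the exact exponent of $N$: under ETH it lies between $\Omega(\log N/\log\log N)$ and $O(\log^2N\log\log N)$. We also do not know whether the dichotomy extends from Huhn's hierarchy to all varieties of lattices.

\end{document}
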